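\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[right=3cm,left=3cm,top=2.2cm,bottom=2.2cm]{geometry}

\newcommand{\p}[1]{\mathbb{P}^{#1}}
\newcommand{\pn}{\mathbb{P}^n}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\Ts}{\mathcal{T}_\sigma}
\newcommand{\VV}{\mathbb{V}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GE}{GE}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\newtheorem{mthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
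\newtheorem{example}[theorem]{Example}

\title{Logarithmic sheaves and foliations with prescribed tangent sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Logarithmic sheaves. Complete intersections. Algebraic foliations. Vector bundles of low rank.}
\subjclass[2020]{14J60; 14M10; 32S65}

\begin{document}

\begin{abstract}
We show that every reflexive sheaf of rank $2\le r\le n-1$ on $\pn$ is, up to a twist, the tangent sheaf of a foliation, and the logarithmic tangent sheaf of a sequence of $n-r+1$ forms. The foliation can be chosen to be Cremona equivalent to a linear one.

For a vector bundle, every sufficiently negative twist is the logarithmic tangent sheaf of a regular sequence. In particular, the Horrocks--Mumford bundle and all rank 2 bundles on $\p3$ arise from foliations, and Hartshorne's splitting problem is equivalent to the question of whether locally free regular sequences are free.
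\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\kappa$ of characteristic zero. To a sequence $\sigma=(f_1,\dots,f_k)$ of algebraically independent forms in $\kappa[X_0,\dots,X_n]$, of degrees $d_1+1,\dots,d_k+1$, Faenzi, Jardim and Vall\`es \cite{FJV} attach the \emph{logarithmic tangent sheaf}
\[
\Ts=\ker\Big(\nabla\sigma\colon \calo_{\pn}^{\oplus(n+1)}\longrightarrow\bigoplus_{i=1}^k\calo_{\pn}(d_i)\Big),
\]
where $\nabla\sigma$ is the Jacobian matrix. This sheaf is reflexive of rank $r=n-k+1$. The sequence is called \emph{locally free} if $\Ts$ is a vector bundle, and \emph{free} if $\Ts$ is a direct sum of line bundles. When $k\ge2$, the twist $\Ts(1)$ is the tangent sheaf of a foliation $\calf_\sigma$ with algebraic leaves. The purpose of this paper is to determine which sheaves occur in this way, up to a twist.

If integrability is not required, a Bertini argument shows that a sufficiently negative twist of any vector bundle of rank $r<n$ is the tangent sheaf of a distribution, see \cite[Appendix]{CCJ} and \cite{CCF}. Foliations were expected to be far more special. Calvo-Andrade, Cerveau, Giraldo and Lins Neto asked whether the tangent sheaf of a codimension one foliation on $\p3$ has to split as soon as it is locally free \cite[Problem 2]{CCGL}, and splitting criteria were obtained in \cite{GP,dC}. The answer is negative, because twists of the null correlation bundle occur \cite[Theorem 5]{FJV}. On the strength of this example, it is suggested in \cite{FJV} that other interesting bundles could be obtained from very singular regular sequences. Later, Monteiro \cite{M} found a foliation on $\p3$ whose tangent sheaf is neither split nor slope-semistable, contrary to a conjecture of \cite{CCJ}. In the other direction, \cite{CCJS} gives a cohomological obstruction for a given bundle to be the tangent sheaf of a foliation.

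Our main result, proved in Section \ref{sec:reflexive}, is that no obstruction survives twisting. We call a foliation \emph{birationally linear} if a Cremona transformation takes it to the foliation by the fibres of a linear projection. We leave out the rank $r=1$, where every reflexive sheaf is a line bundle.

\begin{mthm}\label{main:reflexive}
Let $\cale$ be a reflexive sheaf of rank $r$ on $\pn$, with $2\le r\le n-1$. For infinitely many $t>0$ there is an algebraically independent sequence $\sigma$ of $n-r+1$ forms of equal degree, without common factor, such that
\[
\Ts\simeq\cale(-t)
\]
and $\calf_\sigma$ is birationally linear. In particular, $\cale(1-t)$ is the tangent sheaf of a foliation.
\end{mthm}

For vector bundles we obtain all large twists, and we can use complete intersections of a very simple shape. This is done in Section \ref{sec:bundles}.

\begin{mthm}\label{main:bundles}
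Let $\cale$ be a vector bundle of rank $r$ on $\pn$, with $2\le r\le n-1$. For every $t\gg0$ there is a form
\[
F=A(X_0,X_1)+A_2(X_0,X_1)X_2+\dots+A_n(X_0,X_1)X_n
\]
such that $\sigma=(X_0,F,X_{r+2},\dots,X_n)$ is a regular sequence and $\Ts\simeq\cale(-t)$. The foliation $\calf_\sigma$ has no singular point outside $\VV(X_0,X_1)$. On the affine space $X_0\ne0$, a polynomial automorphism takes it to a foliation by parallel $r$-planes.
\end{mthm}

It follows that the Horrocks--Mumford bundle, Horrocks' rank 3 bundle on $\p5$ and all instanton bundles on $\p3$ are twists of tangent sheaves of foliations. The theorem does not produce new bundles. What it shows is that every bundle of low rank can be found among logarithmic sheaves, so that Hartshorne's problem on the existence of such bundles \cite{H} is equivalent to its logarithmic version. We discuss these consequences in Section \ref{sec:applications}.

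Both results come from an approximation theorem for bases of vector fields tangent to a foliation, which we state in Section \ref{sec:basic}. Its proof has two parts. In Section \ref{sec:linearization} we replace the transition matrix of a bundle by a block triangular matrix which is affine-linear in all variables but one. In Section \ref{sec:realization} we realize every such matrix by a foliation. At that stage, integrability amounts to a single identity between polynomial matrices in one variable.

\section{Basic definitions and notation}\label{sec:basic}

Throughout the paper $N=n-1$ and $2\le r\le N$. We write $\KK$ for the function field of $\pn$.

\subsection{General framework}

A \emph{foliation} $\calf$ of dimension $r$ is given by a saturated subsheaf $T\calf\subset T\pn$ of rank $r$ which is closed under the Lie bracket. Any $n-r$ algebraically independent elements of $\KK$ are \emph{first integrals} of such a foliation, whose tangent sheaf consists of the vector fields that kill them. It is birationally linear if these elements are part of a system of $n$ generators of $\KK$.

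The foliation $\calf_\sigma$ has first integrals $f_i^{d_k+1}/f_k^{d_i+1}$ for $i<k$. The following fact is due to Muniz \cite[Appendix A]{FJV}. We recall the argument.

\begin{lemma}\label{lem:muniz}
If $k\ge2$ and $f_1,\dots,f_k$ have no common factor, then $\Ts(1)\simeq T\calf_\sigma$.
\end{lemma}

\begin{proof}
The Euler map $\calo_{\pn}(1)^{\oplus(n+1)}\to T\pn$ sends $\Ts(1)$ injectively into $T\calf_\sigma$. Conversely, lift a germ of a section of $T\calf_\sigma$ to a homogeneous derivation $\theta$ of degree zero. The function $\theta(f_i)/((d_i+1)f_i)$ does not depend on $i$, so it has no poles, because the $f_i$ have no common factor. Subtracting this multiple of the Euler derivation from $\theta$, we get a germ of a section of $\Ts(1)$.
\end{proof}

We will use two classical results on finitely generated projective modules. They are free over $S[y]$ when $S$ is a principal ideal domain (Seshadri \cite{Se}), and they are free over any polynomial ring over a field (Quillen and Suslin \cite{Q,Su}).

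\subsection{Frames and valuations}

A \emph{valuation} is a discrete valuation of $\KK$ which is trivial on $\kappa$. We identify a prime divisor of $\pn$ with its valuation $\nu$, and we write $\calo_\nu$ and $\cale_\nu$ for the stalks at its generic point. A valuation defines a topology on every finite-dimensional $\KK$-vector space. For this topology, $\GL_r(\KK)$ is a topological group and $\GL_r(\calo_\nu)$ is an open subgroup. Bases are written as rows, so that matrices act on the right.

\begin{lemma}\label{lem:twist}
Let $e$, $\theta$ be bases of the generic fibres of two reflexive sheaves $\cale$, $\cale'$ of rank $r$. Suppose that for each prime divisor $\nu$ there are $G_\nu\in\GL_r(\KK)$ and $c_\nu\in\KK^*$ such that $eG_\nu$ is a basis of $\cale_\nu$ and $c_\nu\theta G_\nu$ is a basis of $\cale'_\nu$. Then $\cale'\simeq\cale(-d)$, where $d=\sum_\nu\nu(c_\nu)\deg\nu$.
\end{lemma}

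\begin{proof}
The isomorphism $e\mapsto\theta$ of generic fibres sends $c_\nu\cale_\nu$ onto $\cale'_\nu$. In particular $\nu(c_\nu)=0$ for almost all $\nu$. A reflexive sheaf is determined, inside its generic fibre, by its stalks in codimension one.
\end{proof}

An $r$-tuple of rational vector fields is a \emph{frame along $\nu$} if its members are regular at the generic point of $\nu$ and take linearly independent values there. This is an open condition in the topology of $\nu$. If a frame along $\nu$ is tangent to a foliation $\calf$ of dimension $r$, then it is a basis of $(T\calf)_\nu$.

\subsection{Admissible polynomials}

Let $u,x_1,\dots,x_N$ be any system of generators of $\KK$, with partial derivatives $\partial_u,\partial_1,\dots,\partial_N$. Put $x=(x_1,\dots,x_N)$ and $K=\kappa(u)$. The degree of an element of $K$ is its order of pole at $u=\infty$, and the degree of a matrix is the largest degree of an entry. We write $O(u^d)$ for any matrix over $K$ of degree at most $d$.

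\begin{definition}
A polynomial $f=a_0(u)+\sum_{j=1}^Na_j(u)x_j\in\kappa[u,x]$ is \emph{admissible} if $a_1,\dots,a_r$ have no common root and $\deg a_0>1+\deg a_j$ for all $j\ge1$. We denote by $\calf_f$ the foliation with first integrals $f,x_{r+1},\dots,x_N$, and by $\Theta_f$ the module of derivations of $\kappa[u,x]$ which kill them.
\end{definition}

The row $(a_1,\dots,a_r)$ can be completed to a matrix in $\GL_r(\kappa[u])$. Hence $f,x_{r+1},\dots,x_N$ are part of a system of $n$ generators of the ring $\kappa[u,x]$, and $\calf_f$ is birationally linear of dimension $r$.

Write $e_{ij}(\varphi)$ for the elementary matrix with entry $\varphi$ in position $(i,j)$, where $i\neq j$. Let $\GE_r(K[x])$ be the group generated by $\GL_r(K)$ and the matrices $e_{ij}(\varphi)$ with $\varphi\in K[x]$. It contains all invertible triangular matrices over $K[x]$.

\begin{theorem}\label{thm:approx}
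Let $\omega$ be a valuation with $\omega(u)<0$, let $\Sigma$ be a finite, possibly empty, set of valuations $\nu$ with $\nu(u)>0$, and let $G\in\GE_r(K[x])$. Fix a neighbourhood $\mathcal U_\omega$ of $(\partial_1,\dots,\partial_r)$ for $\omega$, and a neighbourhood $\mathcal U_\nu$ of $(\partial_1,\dots,\partial_{r-1},\partial_u)$ for each $\nu\in\Sigma$. Then, for every $t\gg0$, there are an admissible polynomial $f$ and a basis $\xi$ of $\Theta_f$ such that
\[
u^{-t}\xi G\in\mathcal U_\omega,\qquad \xi\in\mathcal U_\nu\quad\text{for all }\nu\in\Sigma.
\]
\end{theorem}

The next two sections are devoted to the proof.

\section{Linearization of polynomial matrices}\label{sec:linearization}

In this section, limits and closures are taken in $\GL_r(K[x])$, with respect to a valuation $\omega$ such that $\omega(u)<0$. Let $\calp$ be the group of matrices
\begin{equation}\label{eq:P}
P=\begin{pmatrix}\Lambda&\eta_0+\sum_{j=1}^N\eta_jx_j\\0&\rho\end{pmatrix},
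\qquad\Lambda\in\GL_{r-1}(K),\quad\eta_j\in K^{r-1},\quad\rho\in K^*.
\end{equation}
For $0\ne\delta\in\kappa[u]$, put $\Gamma(\delta)=\{g\in\SL_r(\kappa[u,x])\mid g\equiv I \bmod\delta\}$.

\begin{proposition}\label{prop:linear}
For every $\delta\ne0$, the closure of $\Gamma(\delta)\calp$ contains $\GE_r(K[x])$.
\end{proposition}

The last step of the proof writes an elementary matrix as a limit of products of $2\times2$ matrices with affine-linear entries. Limits of this kind were used in complexity theory by Bringmann, Ikenmeyer and Zuiddam \cite{BIZ}.

\begin{proof}
Let $\calh$ be the intersection, over all $\delta\neq0$, of the closures of $\Gamma(\delta)\calp$. It is closed and it contains $\calp$.

\smallskip
\emph{Step 1: $\calh$ is stable under products.} Let $g\in\Gamma(\delta)$ and $P\in\calp$, and let $d\in\kappa[u]$ be a common denominator of $P$ and $P^{-1}$. Then $P\Gamma(\delta d^2)P^{-1}\subset\Gamma(\delta)$, so
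\[
gP\cdot\Gamma(\delta d^2)\calp\subset\Gamma(\delta)\calp.
\]
Thus $gP\calh$ lies in the closure of $\Gamma(\delta)\calp$. We conclude by letting $gP$ tend to an element of $\calh$.

\smallskip
\emph{Step 2: $\calh$ contains $\GL_r(K)$.} By Step 1, it is enough to treat $e_{ri}(c)$ with $i<r$ and $c\in K$. Fix $\delta$ and put $b=1+\delta u^M$, with $M\ge1$. Let $a=\delta(c_0+c_1)$, where $c_0$ is the polynomial part of $cb/\delta$ and $c_1\in\kappa$ is chosen so that $a$ is prime to $b$. Then $a/b=c+O(u^{-M})$, so $a/b\to c$ as $M\to\infty$. Since $b$ is prime to $a\delta$, there are $\tilde a\in\delta\kappa[u]$ and $\tilde b\in\kappa[u]$ with $b\tilde b-a\tilde a=1$. In the rows and columns of index $i$ and $r$ we have
\[
\begin{pmatrix}1&0\\a/b&1\end{pmatrix}
=\begin{pmatrix}b&\tilde a\\a&\tilde b\end{pmatrix}
\begin{pmatrix}1/b&-\tilde a\\0&b\end{pmatrix}.
\]
This shows that $e_{ri}(a/b)\in\Gamma(\delta)\calp$.

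\smallskip
\emph{Step 3: $\calh$ contains all elementary matrices.} Conjugating by $\GL_r(K)$, we see that
\[
\mathfrak a=\{\varphi\in K[x]\mid e_{ij}(\varphi)\in\calh\}
\]
is a $K$-vector space which does not depend on $(i,j)$. It contains $1,x_1,\dots,x_N$, because $\calp\subset\calh$. So it suffices to prove that $\varphi z\in\mathfrak a$ whenever $\varphi\in\mathfrak a$ and $z$ is one of the $x_j$.

We compute in the first two rows and columns. Put $\epsilon=u^{-M}$ and $\gamma=\varphi/(2\epsilon)$. The matrix
\[
Q=e_{21}(-\epsilon^2)\,e_{12}(z/\epsilon)\,e_{21}(\epsilon^2)
\]
and its inverse lie in $\calh$. The first column of $Q$ has entries $p=1+\epsilon z$ and $q=-\epsilon^3z$. Hence $\calh$ contains
\[
e_{12}(-\gamma)\,Q\,e_{12}(\gamma)\,Q^{-1}
=\begin{pmatrix}
1-\gamma pq+\gamma^2q^2&\gamma(p^2-1)-\gamma^2pq\\
-\gamma q^2&1+\gamma pq
\end{pmatrix}.
\]
As $M\to\infty$, both $\gamma q$ and $\gamma^2q$ tend to $0$, while $\gamma(p^2-1)$ tends to $\varphi z$. Therefore $e_{12}(\varphi z)\in\calh$.
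\end{proof}

\section{Foliations with prescribed frames}\label{sec:realization}

We now prove Theorem \ref{thm:approx} for matrices in $\calp$, and then deduce the general case. A prime denotes the derivative with respect to $u$. We write $\mathbf e_1,\dots,\mathbf e_r$ for the standard column vectors, and $J$ for the $r\times(r-1)$ matrix with columns $\mathbf e_1,\dots,\mathbf e_{r-1}$.

\subsection{A problem in one variable}

The identity $a'=av$ in the next lemma is what will make our vector fields tangent to a foliation.

\begin{lemma}\label{lem:key}
Let $\Lambda\in\GL_{r-1}(K)$, let $\eta$ be an $(r-1)\times r$ matrix over $K$, and let $m\ge1$. For every $t\gg0$ there are matrices $w$, $a$, $v$ over $\kappa[u]$, of sizes $r\times(r-1)$, $1\times r$ and $r\times r$, such that:
\begin{enumerate}[label=\roman*)]
\item the sequence $0\to\kappa[u]^{r-1}\xrightarrow{w}\kappa[u]^r\xrightarrow{a}\kappa[u]\to0$ is exact, and $\deg a=\deg a_r$;
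\item $a'=av$;
\item $w\equiv J$ and $v\equiv0$ modulo $u^m$;
\item $w\Lambda=u^tJ+O(u^{t-m})$ and $v=w\eta+O(u^{t-m})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We will take $w=W_0+A(u)W_1$, for a fixed pencil of matrices $W_0+\tau W_1$ and a polynomial $A$ of large degree. The condition on $v$ will be met by adjusting $A'$ at points where the pencil degenerates.

Fix $\mu\ge\max(1,m+\deg\Lambda^{-1})$. For $1\le i\le r-1$ and $1\le j\le r$, choose pairwise disjoint sets $B_{ij}\subset\kappa^*$ with $m+\mu-1$ elements each, and let $B$ be their union. Let $E_{ij}$ be the $(r-1)\times r$ matrix whose only non-zero entry is a $1$ in position $(i,j)$.

\smallskip
\emph{Step 1: the pencil.} For $b\in B_{ij}$, consider the pencil with columns
\begin{equation}\label{eq:model}
\mathbf e_1-\tau\mathbf e_2,\quad\dots,\quad\mathbf e_{r-2}-\tau\mathbf e_{r-1},\quad(u-b)\mathbf e_{r-1}-\tau\mathbf e_r.
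\end{equation}
Its row of signed maximal minors is $\pm(\tau^{r-1},\dots,\tau,u-b)$. Permute its columns and rows so that the last column becomes the $i$-th one and the row of index $r-1$ becomes the $j$-th one. Call the result $\pi_b$.

We claim that there are an integer $t_0$ and matrices $W_0,W_1$ over $\kappa[u]$, with $W_1$ of rank $r-1$ at every point of $\kappa$, such that
\begin{gather*}
W_0+\tau W_1\equiv\pi_b \bmod (u-b)^2\quad\text{for all }b\in B,\\
W_0\equiv J \bmod u^{m+1},\qquad W_1\Lambda=u^{t_0}J+O(u^{t_0-m}).
\end{gather*}
Indeed, $W_0$ exists by interpolation. For $W_1$, take $t_0\ge2|B|+m+\deg\Lambda$ and correct the polynomial part of $u^{t_0}J\Lambda^{-1}$ by a matrix of degree less than $2|B|$, so that the congruences hold. We may still add $\prod_{b\in B}(u-b)^2\,Y$, for any constant matrix $Y$. At a given point outside $B$, the rank drops only for $Y$ in a subset of codimension $2$. So for general $Y$ it drops at no such point. At the points of $B$ the rank is $r-1$ by \eqref{eq:model}. This proves the claim.

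Let $\alpha(u,\tau)$ be the row of signed maximal minors of $W_0+\tau W_1$. Define a matrix $C$ over $\kappa[u]$ and a constant matrix $D$ by
\[
\alpha=(\tau^{r-1},\dots,\tau,1)\,C,\qquad
\partial_\tau(\tau^{r-1},\dots,\tau,1)=(\tau^{r-1},\dots,\tau,1)\,D.
\]
Let $b\in B_{ij}$. After undoing the permutations which define $\pi_b$, we have $C=\pm\diag(1,\dots,1,u-b)\,C_1$ with $C_1\equiv I \bmod (u-b)$. In particular $\det C\ne0$. The matrices $M_u=C^{-1}C'$ and $M_\tau=C^{-1}DC$ have entries in $K$ and satisfy
\[
\partial_u\alpha=\alpha M_u,\qquad\partial_\tau\alpha=\alpha M_\tau.
\]
Both have at most a simple pole at $b$. With the permutations undone, the residue of $M_\tau$ is $\mathbf e_r\mathbf e_{r-1}^{\rm t}$, while the last column of \eqref{eq:model} at $(u,\tau)=(b,1)$ is $-\mathbf e_r$. Permuting the rows of the pencil conjugates $M_\tau$, and permuting its columns does not change $M_\tau$. Therefore
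\begin{equation}\label{eq:residue}
\Res_bM_\tau=-(W_0+W_1)(b)\,E_{ij}\qquad\text{for }b\in B_{ij}.
\end{equation}

\smallskip
\emph{Step 2: the matrices $w$ and $a$.} Let $Z$ be the set of roots of $u\det C$ outside $B$. Fix $s>m$ such that $u^{-m}M_u$ and $u^{-m}M_\tau$ have poles of order less than $s$ at the points of $Z$. For $z\in Z$ choose $\tau_z\in\kappa$ with $\alpha(z,\tau_z)\ne0$. This is possible since $W_1(z)$ has maximal rank, and we take $\tau_0=0$, as we may since $W_0(0)=J$.

For $\ell\gg0$ and $\lambda\in\kappa^B$, let $A$ be the unique polynomial such that $\deg(A-u^\ell)<s|Z|+2|B|$ and
\[
A\equiv\tau_z \bmod (u-z)^s\quad(z\in Z),\qquad
A\equiv1+\lambda_b(u-b) \bmod (u-b)^2\quad(b\in B).
\]
Put
\[
t=t_0+\ell,\qquad w=W_0+AW_1,\qquad a=\alpha(u,A),\qquad V=M_u+A'M_\tau.
\]
We add a subscript $\lambda$ when the dependence on $\lambda$ matters. The chain rule gives $a'=aV$.

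The row $a$ does not vanish on $Z\cup B$ by construction, and it does not vanish elsewhere because $C$ is invertible there. As $a$ is the row of signed maximal minors of $w$, the sequence in i) is exact. We have $w\equiv J \bmod u^{m+1}$. For $\ell$ large, independently of $\lambda$, we also have $w\Lambda=u^tJ+O(u^{t-m})$. Then $aw\Lambda=0$ gives $\deg a_j<\deg a$ for $j<r$, so $\deg a=\deg a_r$.

\smallskip
\emph{Step 3: removing the poles of $V$.} The row $a$ is constant modulo $u^{m+1}$, so $a'\equiv0 \bmod u^m$. By i), we can write $a'=a\tilde v$ for a polynomial matrix $\tilde v\equiv0 \bmod u^m$, and $V-\tilde v=w\varphi$ for a matrix $\varphi$ over $K$. Subtracting from $\varphi$ a matrix over $u^m\kappa[u]$, we find that there is a unique $\varphi=O(u^{m-1})$ such that $V-w\varphi$ has entries in $u^m\kappa[u]$.

Let us see how $\varphi$ depends on $\lambda$. The matrix $u^{-m}\varphi$ is the sum of its principal parts. Since $w$ has a polynomial left inverse, the principal part $\Phi_c$ at a point $c\in\kappa$ is characterized by the regularity of $u^{-m}V-w\Phi_c$ at $c$, and its order of pole is at most that of $u^{-m}V$. In particular $\Phi_c=0$ for $c\notin Z\cup B$.

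Let $z\in Z$. Changing $\lambda$ changes $w$ by a multiple of $(u-z)^s$ and $A'$ by a multiple of $(u-z)^{s-1}$. This alters $u^{-m}V$ and $w\Phi_z$ by terms which are regular at $z$, so $\Phi_z$ does not depend on $\lambda$. At $b\in B_{ij}$ we have $\Phi_b=R_b/(u-b)$, where
\[
(W_0+W_1)(b)\,R_b=b^{-m}\big(\Res_bM_u+\lambda_b\Res_bM_\tau\big).
\]
In view of \eqref{eq:residue}, we obtain
\begin{equation}\label{eq:variation}
\varphi_\lambda=\varphi_0-\sum_{i,j}\sum_{b\in B_{ij}}\lambda_b\,b^{-m}\frac{u^m}{u-b}\,E_{ij}.
\end{equation}

\smallskip
\emph{Step 4: the behaviour at infinity.} Let $w^\flat$ and $V^\flat$ consist of the first $r-1$ rows of $w$ and $V$. Since $w^\flat\Lambda=u^t(I+O(u^{-m}))$, we can define $\chi=(w^\flat)^{-1}V^\flat$. There is an integer $d$, independent of $\ell$ and $\lambda$, such that $(w^\flat)^{-1}=O(u^{d-\ell})$ and $V=O(u^{d+\ell})$, and such that $w_\lambda-w_0$ and $V_\lambda-V_0$ are $O(u^d)$. Hence, for $\ell$ large and all $\lambda$,
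\begin{equation}\label{eq:chi}
\chi_\lambda-\chi_0=(w_\lambda^\flat)^{-1}\big(V^\flat_\lambda-V^\flat_0-(w^\flat_\lambda-w^\flat_0)\chi_0\big)=O(u^{-\mu}).
\end{equation}

The quotient of $K$ by $u^m\kappa[u]+O(u^{-\mu})$ has the basis $u^{m-1},\dots,u^{1-\mu}$ over $\kappa$. In this basis, the coordinates of $u^m/(u-b)$ are $1,b,\dots,b^{m+\mu-2}$. So, for each $(i,j)$, these fractions span the quotient as $b$ runs through $B_{ij}$. By \eqref{eq:variation}, we can choose $\lambda$ such that
\[
\chi_0-\varphi_\lambda-\eta=q+O(u^{-\mu})
\]
for some matrix $q$ over $u^m\kappa[u]$. For this $\lambda$, put $v=V-w(\varphi+q)$. Then $v$ has entries in $u^m\kappa[u]$ and $av=a'$. Finally,
\[
v-w\eta=(V-w\chi_\lambda)+w(\chi_\lambda-\varphi_\lambda-q-\eta).
\]
The second summand is $O(u^{t-m})$, by \eqref{eq:chi} and the choice of $\mu$. The first $r-1$ rows of the first summand vanish. Multiplying it by $a$, we see that its last row is $a'/a_r=O(u^{-1})$. This proves iv).
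\end{proof}

\subsection{Affine-linear frames}

Let $\mathcal L$ be the finite-dimensional $\kappa$-vector space of $r$-tuples of vector fields whose coefficients, with respect to $\partial_u,\partial_1,\dots,\partial_N$, lie in the span of $1,x_1,\dots,x_N$. For a subspace $S\subset K$, we write $S\cdot\mathcal L$ for the set of linear combinations of elements of $\mathcal L$ with coefficients in $S$.

\begin{proposition}\label{prop:realize}
Let $P\in\calp$ be as in \eqref{eq:P}, let $c=\max(0,\deg\rho)$, and let $m\ge1$. For every $t\gg0$ there are an admissible polynomial $f$ and a basis $\zeta$ of $\Theta_f$ such that
\begin{align*}
\zeta-(\partial_1,\dots,\partial_{r-1},\partial_u)&\in u^m\kappa[u]\cdot\mathcal L,\\
u^{-t}\zeta P-(\partial_1,\dots,\partial_r)&\in O(u^{c-m})\cdot\mathcal L.
\end{align*}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:key} to $\Lambda$ and to the matrix with columns $\eta_1/\rho,\dots,\eta_r/\rho$. We get $w$, $a=(a_1,\dots,a_r)$ and a matrix $v$ with columns $v_1,\dots,v_r$. Choose further columns $v_0,v_{r+1},\dots,v_N$ over $u^m\kappa[u]$ such that
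\[
v_0=\frac{w\eta_0-u^t\mathbf e_r}{\rho}+O(u^m),\qquad
v_j=\frac{w\eta_j}{\rho}+O(u^m)\quad\text{for }j>r.
\]
For $j=0$ and $j>r$, let $a_j\in\kappa[u]$ be a primitive of $av_j$. Thus $a_j'=av_j$ for all $j$. Put $x_0=1$ and $f=\sum_{j=0}^Na_jx_j$. Since $aw=0$ and $\deg a=\deg a_r$, for $t$ large we have
\[
\deg a_0=\deg a_r+t-\deg\rho+1,\qquad\deg a_j\le\deg a_r+m+1\quad\text{for }j\ge1.
\]
Hence $f$ is admissible for $t\gg0$.

Write $\partial=(\partial_1,\dots,\partial_r)$ and define
\[
(\zeta_1,\dots,\zeta_{r-1})=\partial\,w,\qquad\zeta_r=\partial_u-\sum_{j=0}^Nx_j\,\partial\,v_j,
\]
where $\partial\,w$ and $\partial\,v_j$ are matrix products. These vector fields kill $x_{r+1},\dots,x_N$. They also kill $f$, because $aw=0$ and $\zeta_r(f)=\sum_j(a_j'-av_j)x_j=0$. After subtracting a multiple of $\zeta_r$, any element of $\Theta_f$ is a combination of $\partial_1,\dots,\partial_r$ whose coefficient vector lies in the kernel of $a$. This kernel is the image of $w$, so $\zeta$ is a basis of $\Theta_f$.

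The first estimate follows from $w\equiv J$ and $v_j\equiv0$ modulo $u^m$. For the second one, the first $r-1$ members of $\zeta P$ are $\partial\,w\Lambda$, and the last one is
\[
\rho\,\partial_u+\sum_{j=0}^Nx_j\,\partial\,(w\eta_j-\rho v_j).
\]
For $t\ge2m$ we have $w\eta_0-\rho v_0=u^t\mathbf e_r+O(u^{t-m+c})$, while $\rho$ and $w\eta_j-\rho v_j$, for $j\ge1$, are $O(u^{t-m+c})$. The estimate follows.
\end{proof}

\subsection{Proof of the approximation theorem}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Choose $d\ge0$ such that $\tilde x_j=u^dx_j$ satisfies $\nu(\tilde x_j)\ge0$ for all $j$ and all $\nu\in\Sigma$. Replacing $x$ by $\tilde x$ changes neither $K[x]$ nor $\calp$. Apply Proposition \ref{prop:linear} in the variables $\tilde x$, with $\delta$ a high power of $u$. We obtain $P\in\calp$ and
\[
g\in\SL_r(\kappa[u,\tilde x])\subset\SL_r(\kappa[u,x])
\]
such that $(gP)^{-1}G$ is as close to $I$ as we wish for $\omega$. Moreover $g^{-1}$ is as close to $I$ as we wish for each $\nu\in\Sigma$, since $\kappa[u,\tilde x]\subset\calo_\nu$.

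Next, apply Proposition \ref{prop:realize} to $P$, with $m$ large. For all $t\gg0$, the basis $\zeta$ is as close as we wish to $(\partial_1,\dots,\partial_{r-1},\partial_u)$ for each $\nu\in\Sigma$, and $u^{-t}\zeta P$ is as close as we wish to $(\partial_1,\dots,\partial_r)$ for $\omega$. Then $\xi=\zeta g^{-1}$ is a basis of $\Theta_f$ with the required properties, because
\[
u^{-t}\xi G=(u^{-t}\zeta P)\cdot(gP)^{-1}G.\qedhere
\]
\end{proof}

\section{Locally free sheaves}\label{sec:bundles}

In this section $u=X_1/X_0$ and $x_j=X_{j+1}/X_0$, and $\omega$ is the hyperplane $\VV(X_0)$. A transition matrix between the charts $X_0\ne0$ and $X_1\ne0$ need not be a product of elementary and diagonal matrices, so we first make it triangular.

\begin{lemma}\label{lem:triangular}
Every $G\in\GL_r(\kappa[u^{\pm1},x])$ is a limit, for $\omega$, of products $gT$ where $g\in\GL_r(\kappa[u,x])$ and $T\in\GL_r(\kappa[u^{\pm1},x])$ is upper triangular.
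\end{lemma}

\begin{proof}
We use induction on the size of $G$, size $1$ being clear. Write the first column of $G$ as $\gamma=\gamma_0+\dots+\gamma_d$, where $\gamma_i$ is homogeneous of degree $i$ in $x$ and $\gamma_d\ne0$. Choose $c\in\kappa^N$ with $\gamma_d(u,c)\ne0$, and let $l$ be the order of this vector at $u=0$. The matrices $G_M=G(u,x+u^{-M}c)$ lie in $\GL_r(\kappa[u^{\pm1},x])$ and tend to $G$ as $M\to\infty$. The first column of $G_M$ is $u^{l-Md}\bar\gamma$, where
\[
\bar\gamma=u^{-l}\sum_{i=0}^du^{M(d-i)}\gamma_i(u,c+u^Mx).
\]
For $M$ large, $\bar\gamma$ has entries in $\kappa[u,x]$ and is congruent modulo $u$ to a non-zero constant vector. It has no zero with $u\ne0$ either, since $G_M$ is invertible there. By the Quillen--Suslin theorem, $\bar\gamma$ is the first column of a matrix $g_1\in\GL_r(\kappa[u,x])$. The first column of $g_1^{-1}G_M$ is then $u^{l-Md}\mathbf e_1$, and we apply the induction hypothesis to the lower right block.
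\end{proof}

\begin{proof}[Proof of Theorem \ref{main:bundles}]
By the Quillen--Suslin theorem, $\cale$ has a basis $e$ over $X_0\ne0$ and a basis $eG$ over $X_1\ne0$, with $G\in\GL_r(\kappa[u^{\pm1},x])$. By Lemma \ref{lem:triangular}, we can find $g$ and $T$ with $G^{-1}gT\in\GL_r(\calo_\omega)$. After replacing $e$ by $eg$, the row $eT$ is a basis of $\cale_\omega$, and $T\in\GE_r(K[x])$.

The chart $X_1\ne0$ has coordinates $1/u$ and $z_j=x_j/u$, and there $\partial/\partial z_j=u\partial_j$. Apply Theorem \ref{thm:approx} to $T$, with $\Sigma=\emptyset$. For every $t\gg0$ we get an admissible $f$ and a basis $\xi$ of $\Theta_f$ such that
\begin{equation}\label{eq:infinity}
u^{1-t}\xi T\equiv(\partial/\partial z_1,\dots,\partial/\partial z_r)
\end{equation}
modulo the maximal ideal of $\calo_\omega$. So $u^{1-t}\xi T$ is a basis of $(T\calf_f)_\omega$. Along every other prime divisor, $e$ and $\xi$ are bases of $\cale$ and $T\calf_f$. Lemma \ref{lem:twist} gives $T\calf_f\simeq\cale(1-t)$.

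Let $d=\deg a_0$ and $F=X_0^df$. As $f$ is admissible, $F$ is a form of the required shape, congruent modulo $X_0$ to a non-zero multiple of $X_1^d$. Hence $\sigma=(X_0,F,X_{r+2},\dots,X_n)$ is a regular sequence. We have $\calf_\sigma=\calf_f$, so $\Ts\simeq\cale(-t)$ by Lemma \ref{lem:muniz}.

On the chart $X_0\ne0$, the first integrals $f,x_{r+1},\dots,x_N$ are part of a system of polynomial coordinates, which gives the desired automorphism. Finally, the left-hand side of \eqref{eq:infinity} has no poles where $X_0X_1\ne0$. So it is regular on the whole chart $X_1\ne0$, and its members are independent at every point of $\VV(X_0)$ in this chart. Thus the singular points of $\calf_\sigma$ lie in $\VV(X_0,X_1)$.
\end{proof}

\begin{remark}
For this $\sigma$, the sheaf $\Ts$ is the sheaf of syzygies of $\partial F/\partial X_1,\dots,\partial F/\partial X_{r+1}$. That a bundle of rank $r$ is, up to a twist, the syzygy sheaf of \emph{some} $r+1$ forms goes back to Bruns \cite{B}. Theorem \ref{main:bundles} says that they can be taken to be partial derivatives of a single form. Trivializing a bundle by the Quillen--Suslin theorem and encoding it along a hyperplane is also the starting point of Kumar's correspondence \cite{K}.
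\end{remark}

\section{Reflexive sheaves}\label{sec:reflexive}

A reflexive sheaf need not be trivial on the complement of a hyperplane. We will choose birational coordinates $(u,x)$ such that $u$ vanishes along a set of divisors outside which the sheaf is trivial. The gluing data along these divisors can then be transferred to the polar divisor of $u$.

\begin{proof}[Proof of Theorem \ref{main:reflexive}]
Put $z_j=X_j/X_0$ for $1\le j\le N$, $y=X_n/X_0$ and $L=\kappa(z_1,\dots,z_N)$.

\smallskip
\emph{Step 1: two bases of $\cale$.} Over the ring $\kappa(z_2,\dots,z_N)[z_1,y]$, which is regular of dimension $2$, the sheaf $\cale$ gives a reflexive module. This module is projective, hence free. So there is a non-zero $\psi\in\kappa[z_2,\dots,z_N]$ such that $\cale$ has a basis $e$ over the open set $\Omega=\mathbb A^n\setminus\VV(\psi)$. Let $\Sigma$ be the set of components of $\pn\setminus\Omega$.

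The projection from $(0:\dots:0:1)$ makes the complement of this point a line bundle over $\p N$. The members of $\Sigma$ are the preimages of finitely many prime divisors of $\p N$. Let $S\subset L$ be the semilocal ring at the generic points of these divisors. It is a principal ideal domain, and over it the line bundle is $\operatorname{Spec}S[y_1]$ for some $y_1\in L^*y$. The module over $S[y_1]$ defined by $\cale$ is again reflexive, hence projective, hence free by Seshadri's theorem. Comparing one of its bases with $e$, we find
\[
G_0\in\GL_r(L[y])\quad\text{such that $eG_0$ is a basis of $\cale_\nu$ for all $\nu\in\Sigma$.}
\]

\smallskip
\emph{Step 2: the coordinates $x$.} Put $x_1=z_1/\psi$ and $x_j=z_j$ for $j\ge2$. Then $L=\kappa(x)$, and the coordinate ring of $\Omega$ is $\kappa[x,y,1/\psi]$. The polynomial $q=x_1+x_2^2$ has a pole along every $\nu\in\Sigma$. Indeed, along a component of $\VV(\psi)$ we have $\nu(x_1)<0\le\nu(x_2)$, and along $\VV(X_0)$ we have $\nu(x_1)\ge-1>\nu(x_2^2)$.

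In the coordinates $(z,y)$, consider
\[
\theta^0=(\partial/\partial z_1,\dots,\partial/\partial z_{r-1},\partial/\partial y).
\]
This is a frame along every prime divisor of $\mathbb A^n$. Since $r<n$, the tuple $y\theta^0$ is a frame along $\VV(X_0)$. The foliation spanned by $\theta^0$ has first integrals $z_r,\dots,z_N$, and these are equal to $x_r,\dots,x_N$ because $r\ge2$. Hence, in the coordinates $(x,y)$,
\[
(\partial/\partial x_1,\dots,\partial/\partial x_{r-1},\partial/\partial y)=\theta^0T_0\qquad\text{for some }T_0\in\GL_r(L).
\]

\smallskip
\emph{Step 3: the coordinate $u$.} Write $\Delta(c)=\diag(c,1,\dots,1)$ and $\det(G_0T_0)=\alpha/\beta$, with $\alpha,\beta\in\kappa[x]$. Since $L[y]$ is Euclidean, $\Delta(\beta/\alpha)G_0T_0$ is a product of elementary matrices over $L[y]$. Let $\gamma\in\kappa[x]$ be a common denominator of their entries. For $M\ge1$, put
\[
\lambda=\beta\gamma q^M,\qquad h=\lambda^r\alpha/\beta\in\kappa[x],\qquad u=\frac1{y+h}.
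\]
Both $\lambda$ and $\gamma$ are units of $\kappa[x,1/h]$. In particular $\diag(\lambda^{1-r},\lambda,\dots,\lambda)$, which has determinant $1$, is a product of elementary matrices over this ring. Therefore
\begin{equation}\label{eq:Pi}
\lambda G_0T_0=\Delta(h)\,\Pi,
\end{equation}
where $\Pi$ is a product of elementary matrices over $\kappa[x,y,1/h]$.

For $\nu\in\Sigma$ we have $\nu(h)\to-\infty$ as $M\to\infty$, and so $hu\to1$. The matrix $G_0$ does not depend on $M$. Hence we can fix $M$ so large that
\begin{equation}\label{eq:M}
\nu(h)<\min(0,\nu(y)),\qquad G_0^{-1}\Delta(hu)G_0\in\GL_r(\calo_\nu),\qquad\text{for all }\nu\in\Sigma.
\end{equation}
We have $\KK=\kappa(u,x)$ and $\kappa[u^{\pm1},x]=\kappa[x,y,1/(y+h)]$, and $\nu(u)>0$ for $\nu\in\Sigma$. The equation $y+h=0$ defines a prime divisor of $\Omega$. Let $\omega$ be its closure in $\pn$, so that $\omega(u)=-1$.

From now on, $\partial_u$ and $\partial_j$ refer to the coordinates $(u,x)$. As $\kappa[1/u,x]=\kappa[x,y]$, the tuple $(\partial_1,\dots,\partial_r)$ is a frame along $\omega$. From $y=1/u-h(x)$ we get
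\[
(\partial_1,\dots,\partial_{r-1},\partial_u)=\theta^0T_0T_1,
\]
where $T_1\in\GL_r(\kappa[u^{\pm1},x])$ is lower triangular, with diagonal $(1,\dots,1,-u^{-2})$.

\smallskip
\emph{Step 4: the matrix $G$.} By \eqref{eq:M}, the series $\sum_{i\ge0}y^iu^{i+1}$ converges to $1/h$ for every $\nu\in\Sigma$. Replace $1/h$ by a partial sum in each elementary factor of $\Pi$. This gives a product $\tilde\Pi$ of elementary matrices over $\kappa[u^{\pm1},x]$, which is as close to $\Pi$ as we wish for all $\nu\in\Sigma$. Put
\[
G=T_1^{-1}\tilde\Pi^{-1}\Delta(u)\in\GE_r(K[x])\cap\GL_r(\kappa[u^{\pm1},x]).
\]
Then
\[
\lambda\,(\partial_1,\dots,\partial_{r-1},\partial_u)\,GG_0=\theta^0\cdot\lambda T_0\tilde\Pi^{-1}\Delta(u)G_0.
\]
By \eqref{eq:Pi}, we have $\lambda T_0\Pi^{-1}\Delta(u)G_0=G_0^{-1}\Delta(hu)G_0$, which lies in $\GL_r(\calo_\nu)$ by \eqref{eq:M}. We choose $\tilde\Pi$ so close to $\Pi$ that $\lambda T_0\tilde\Pi^{-1}\Delta(u)G_0$ lies in this group too. Then, for each $\nu\in\Sigma$, the tuple
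\begin{equation}\label{eq:frame}
c_\nu\,(\partial_1,\dots,\partial_{r-1},\partial_u)\,GG_0
\end{equation}
is a frame along $\nu$, where $c_\nu=\lambda y$ for $\nu=\VV(X_0)$ and $c_\nu=\lambda$ otherwise.

\smallskip
\emph{Step 5: conclusion.} Being a frame is an open condition. By \eqref{eq:frame} and Theorem \ref{thm:approx}, for every $s\gg0$ there are an admissible $f$ and a basis $\xi$ of $\Theta_f$ such that $u^{-s}\xi G$ is a frame along $\omega$ and $c_\nu\xi GG_0$ is a frame along each $\nu\in\Sigma$. We compare $e$ with $\theta=\xi G$ along all the prime divisors $\nu$ of $\pn$.
\begin{enumerate}[label=\roman*)]
\item If $\nu\in\Sigma$, then $eG_0$ is a basis of $\cale_\nu$ and $c_\nu\theta G_0$ is a basis of $(T\calf_f)_\nu$.
\item If $\nu=\omega$, then $e$ is a basis of $\cale_\nu$ and $u^{-s}\theta$ is a basis of $(T\calf_f)_\nu$.
\item In all other cases, $e$ is a basis of $\cale_\nu$ and $\calo_\nu$ is a localization of $\kappa[u^{\pm1},x]$. So $G\in\GL_r(\calo_\nu)$, and both $\xi$ and $\theta$ are bases of $(T\calf_f)_\nu$.
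\end{enumerate}
Lemma \ref{lem:twist} gives
\[
T\calf_f\simeq\cale(1-t),\qquad t=1+s\deg\omega+\sum_{\nu\in\Sigma}\nu(c_\nu)\deg\nu,
\]
and $t$ tends to infinity with $s$. The foliation $\calf_f$ is birationally linear. Put $k=n-r+1$ and write the first integrals $f,x_{r+1},\dots,x_N$ as $f_1/f_k,\dots,f_{k-1}/f_k$, for forms $f_i$ of equal degree without common factor. The sequence $\sigma=(f_1,\dots,f_k)$ is algebraically independent and $\calf_\sigma=\calf_f$. By Lemma \ref{lem:muniz}, we conclude that $\Ts\simeq\cale(-t)$.
\end{proof}

\section{Applications to freeness and to foliations}\label{sec:applications}

It is observed in \cite{FJV} that a splitting theorem for bundles of low rank would force long locally free sequences to be free. We can now prove the converse.

\begin{corollary}
Let $2\le r\le n-1$. The following statements are equivalent:
\begin{enumerate}[label=\roman*)]
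\item every vector bundle of rank $r$ on $\pn$ is a direct sum of line bundles;
\item every foliation of dimension $r$ on $\pn$ with locally free tangent sheaf has split tangent sheaf;
\item every locally free regular sequence of length $n-r+1$ in $\kappa[X_0,\dots,X_n]$ is free.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly i) implies ii). Lemma \ref{lem:muniz} shows that ii) implies iii), and Theorem \ref{main:bundles} shows that iii) implies i).
\end{proof}

\begin{example}
Let $\cale$ be the Horrocks--Mumford bundle \cite{HM}. For all $t\gg0$, the bundle $\cale(-t)$ is the logarithmic tangent sheaf of a regular sequence $(X_0,F,X_4)$, and $\cale(1-t)$ is the tangent sheaf of a foliation of $\p4$ by rational surfaces. Likewise, Horrocks' rank 3 bundle on $\p5$ \cite{Ho} is obtained from regular sequences $(X_0,F,X_5)$.
\end{example}

For $n=3$, the two main theorems describe, up to a twist, all the counterexamples to the question of \cite{CCGL} and to the conjecture of \cite{CCJ} recalled in the introduction.

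\begin{corollary}
Every reflexive sheaf of rank $2$ on $\p3$ is a twist of the tangent sheaf of the foliation defined by a pencil of rational surfaces. If the sheaf is locally free, the foliation can be chosen to have all its singular points on one line.
\end{corollary}

Finally, the twist disappears on affine space. So integrability imposes no condition on the algebraic singularities of a tangent sheaf.

\begin{corollary}
Let $M$ be a finitely generated reflexive module of rank $r$ over $\kappa[z_1,\dots,z_n]$, with $2\le r\le n-1$. There are generators $g_1,\dots,g_n$ of the field $\kappa(z_1,\dots,z_n)$ such that $M$ is isomorphic to the module of polynomial vector fields which kill $g_1,\dots,g_{n-r}$.
\end{corollary}

\begin{proof}
Extend $M$ to a reflexive sheaf on $\pn$, apply Theorem \ref{main:reflexive}, and restrict to $\mathbb A^n$.
\end{proof}

\end{document}
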